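# A short proof of the Fleischmann–Woodcock theorem on free actions of p-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Fleischmann and Woodcock on trace-surjective algebras of a finite $p$-group. The proof includes the theorem on polynomial invariant rings that they import from an earlier paper. It uses two changes of variables and the fact that representations of $p$-groups in characteristic $p$ are unitriangular.

## 1. The theorem

Let $k$ be any field of characteristic $p>0$, and let $G$ be a group of order $p^n>1$. A *$G$-algebra* is a commutative $k$-algebra on which $G$ acts by $k$-algebra automorphisms. Morphisms are equivariant, and $\otimes$ means $\otimes_k$. Put $\operatorname{tr}(x)=\sum_{g\in G}gx$. Let $\mathfrak{Ts}$ be the category of finitely generated $G$-algebras $A$ with $\operatorname{tr}(A)=A^G$, or equivalently with an element of trace $1$.

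A $G$-action on a polynomial ring $A[T_1,\dots,T_d]$ that extends an action on $A$ is *triangular over $A$* if
$$gT_i-T_i\in A[T_1,\dots,T_{i-1}]\qquad\text{for all } g,i.$$
For $A=k$ we just say *triangular*. We write $A^{[d]}$ for the polynomial ring over $A$ in $d$ variables **fixed by $G$**. Thus $(A^{[d]})^G=(A^G)^{[d]}$.

An object $\Gamma\in\mathfrak{Ts}$ is *s-projective* if every morphism $\Gamma\to B$ lifts along every surjection $A\to B$ in $\mathfrak{Ts}$. It is an *s-generator* if every $A\in\mathfrak{Ts}$ is a quotient of some $\Gamma^{\otimes\ell}$. An s-generator is a categorical generator, since distinct morphisms out of $A$ must differ on the image of some tensor factor.

Finally, let
$$D=k[x_h: h\in G]\Big/\Big(\sum_h x_h-1\Big),\qquad gx_h=x_{gh}.$$
This is a polynomial ring in $N=|G|-1$ variables, and it lies in $\mathfrak{Ts}$.

**Theorem.**

**(0)** *The algebra $D$ is triangular. It has a triangular $G$-subalgebra $U\in\mathfrak{Ts}$ in $n$ variables such that $D=U^{[N-n]}$ and $U^G\cong k^{[n]}$. In particular, $U$ is an equivariant retract of $D$, and $D^G\cong k^{[N]}$.*

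*Let $\Gamma\in\mathfrak{Ts}$ be any triangular polynomial ring in $d$ variables, and let $\ell\ge1$.*

**(1)** *$\Gamma$ is s-projective and is an s-generator.*

**(2)** *For every $A\in\mathfrak{Ts}$ there is an equivariant isomorphism $A\otimes\Gamma\cong A^{[d]}$ that is the identity on $A$. Hence $(A\otimes\Gamma)^G\cong(A^G)^{[d]}$.*

**(3)** *$\Gamma^{\otimes\ell}\cong\Gamma^{[d(\ell-1)]}$ as $G$-algebras.*

**(4)** *$(\Gamma^{\otimes\ell})^G$ is stably polynomial: adjoining $n$ variables gives $k^{[d\ell+n]}$.*

**(5)** *If $\Gamma^G$ is a polynomial ring, in particular if $\Gamma=D$ or $U$, then $(\Gamma^{\otimes\ell})^G$ is a polynomial ring.*

### Previous proofs

The theorem is due to Fleischmann and Woodcock. Parts (1)–(5) are [1, Theorem 0.7]. Part (0) corresponds to [1, Theorems 0.2 and 0.6], and its substance is imported there from [2, Theorems 1.1–1.3]. Parts (4) and (5) depend on it.

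The proof in [2] has several stages. It computes the case $|G|=p$ separately. It proves a normal basis theorem using Higman's criterion and Bass's theorem on injective modules. It then constructs $U$ through a theory of standard subalgebras and reflexive points, and finally proves that $U^G$ and $D^G$ are polynomial rings.

The proof of (1) in [1] passes through an erasability theorem (Theorem 2.10). This uses the s-projectivity of $D$ and generation by elements of trace $1$, the latter deduced from the normal basis theorem.

That $D^G$ is polynomial also follows from Rosenlicht's theorem on homogeneous spaces of split solvable groups [4, Theorem 5], because $\operatorname{Spec}D$ is the group of elements of augmentation $1$ in the group algebra. Brion's modern proof of that theorem [5] uses quotients of group schemes and flat descent.

### What is new

The new material is the proofs of (0) and (1).

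* **Part (0) is one induction on the variables of $D$.** The commuting left and right actions of $G$ supply suitable coordinates (Lemma 2). A single substitution then turns each coordinate into either an invariant variable or the next variable of $U$. This produces $U$, the retraction and both invariant rings together.
* **Part (1) follows directly from Lemma 1.** It needs no normal basis theorem, no generation by elements of trace $1$, and no properties of $D$.

Lemma 1 is the substitution of [1, Proposition 2.8], and the short deductions of (2)–(5) also follow [1]. We prove them in full. Towers of Artin–Schreier extensions for $p$-groups go back to Witt [6] and, for generic ring extensions, to Saltman [7]. The algebras $A\otimes\operatorname{Sym}(V)$ are also studied in [3].

No result from these papers is assumed. We use only the following standard fact.

> **(F)** A finite-dimensional representation of a finite $p$-group in characteristic $p$ has a basis $v_1,\dots,v_m$ such that each $gv_i-v_i$ lies in the span of $v_1,\dots,v_{i-1}$.

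## 2. Two lemmas

The first lemma holds for any finite group.

**Lemma 1.** *If $a\in A$ has trace $1$ and $A[T_1,\dots,T_d]$ is triangular over $A$, then $A[T_1,\dots,T_d]=A^{[d]}$, with invariant variables $y_i=\operatorname{tr}(aT_i)$.*

*Proof.* We have
$$y_i-T_i=\sum_g (ga)(gT_i-T_i)\in A[T_1,\dots,T_{i-1}].$$
So $T_i\mapsto y_i$ is an invertible change of variables over $A$. ∎

**Lemma 2.** *There are triangular variables $T_1,\dots,T_N$ for $D$ such that, whenever $g\in G$ fixes $T_1,\dots,T_{i-1}$, we have $gT_i-T_i\in\mathbb F_p$.*

*Proof.* The $x_h$ form a $k$-basis of the polynomials of degree at most $1$ in $D$. Let $V$ be their $\mathbb F_p$-span, which contains $1=\sum_h x_h$. The maps $\rho_s:x_h\mapsto x_{hs^{-1}}$ define a second action of $G$ on $V$. It commutes with the first, and its fixed space is $\mathbb F_p\cdot1$.

Apply (F) to $G\times G$ acting on $V/\mathbb F_p\cdot 1$, and lift the basis to $T_1,\dots,T_N\in V$. These are variables for $D$, and both $(g-1)T_i$ and $(\rho_s-1)T_i$ lie in the span of $1,T_1,\dots,T_{i-1}$. If $g$ fixes $T_1,\dots,T_{i-1}$, then for all $s$,
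$$(\rho_s-1)(g-1)T_i=(g-1)(\rho_s-1)T_i=0.$$
Hence $(g-1)T_i\in\mathbb F_p$. ∎

## 3. Proof of (0)

Take the variables of Lemma 2, and put $D_i=k[T_1,\dots,T_i]$. Let $K_i$ be the kernel of the action of $G$ on $D_i$, and write $[G:K_i]=p^{n_i}$. We prove the following by induction on $i$.

> $D_i=U_i^{[i-n_i]}$, where $U_i$ is a triangular $G$-subalgebra in $n_i$ variables that has an element of trace $1$ for $G/K_i$ and satisfies $U_i^G\cong k^{[n_i]}$.

For $i=0$ we have $K_0=G$, and we take $U_0=k$. The case $i=N$ is (0), because $K_N=1$.

For the inductive step, write $B=U_{i-1}$, $K=K_{i-1}$ and $T=T_i$. By Lemma 2,
$$\kappa T=T+c(\kappa)\qquad(\kappa\in K),$$
where $c:K\to\mathbb F_p$ is a homomorphism with kernel $K_i$. Let $R$ be a set of representatives for $G/K$. By induction there is $a\in B$ with $\sum_{r\in R}ra=1$. Put
$$Y=\sum_{r\in R}r(aT).$$
Then $Y-T=\sum_r(ra)(rT-T)\in D_{i-1}$. Therefore $D_i=D_{i-1}[Y]$, and $\kappa Y=Y+c(\kappa)$ for $\kappa\in K$.

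Given $g\in G$, write $gr=r'\kappa_r$ with $r'\in R$ and $\kappa_r\in K$. The map $r\mapsto r'$ permutes $R$, and $K$ fixes $a$. Hence
$$gY=\sum_{r\in R}r'\big(a\,(T+c(\kappa_r))\big)=Y+\sum_{r\in R}c(\kappa_r)\,r'a\ \in\ Y+B. \tag{$*$}$$

**Case $c=0$.** Here $K_i=K$, and $Y$ is invariant by $(*)$. Take $U_i=B$, with $Y$ as one more invariant variable.

**Case $c\neq0$.** Here $c$ is onto, so $n_i=n_{i-1}+1$. Take $U_i=B[Y]$. By $(*)$ it is $G$-stable and triangular, and $D_i$ is a polynomial ring over it in the same invariant variables as before.

We have $\sum_{t\in\mathbb F_p}(Y+t)^{p-1}=-1$, since the left side has degree less than $p$ and takes the value $-1$ at every point of $\mathbb F_p$. Summing first over $K/K_i$ and then over $R$ shows that $-aY^{p-1}$ has trace $1$ for $G/K_i$.

It remains to compute the invariants. The element $W=Y^p-Y$ is fixed by $K$. Every element of $B[Y]$ is uniquely a sum $\sum_j f_j(Y)W^j$ with $\deg f_j<p$. If $K$ fixes the sum, it fixes each $f_j$. Then $f_j-f_j(0)$ vanishes on $\mathbb F_p$, so $f_j\in B$. Thus
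$$U_i^K=B[W].$$
By $(*)$, $gW-W=(gY-Y)^p-(gY-Y)$ lies in $B$. Lemma 1, applied to $G/K$, now gives
$$U_i^G=B[W]^{G/K}=(B^G)^{[1]}\cong k^{[n_i]}.$$
This completes the induction. ∎

## 4. Proof of (1)–(5)

Let $A\in\mathfrak{Ts}$, and let $S$ be any triangular polynomial ring in $m$ variables. Lemma 1 gives an isomorphism of $G$-algebras
$$A\otimes S\cong A^{[m]},\quad\text{equal to the identity on }A. \tag{$**$}$$
Tensor products of triangular rings are triangular: list the variables one factor at a time.

**(2) and (3).** These are $(**)$ for the pairs $(A,\Gamma)$ and $(\Gamma,\Gamma^{\otimes(\ell-1)})$.

**(4).** Applying $(**)$ in both orders gives
$$(\Gamma^{\otimes\ell})^{[n]}\cong\Gamma^{\otimes\ell}\otimes U\cong U^{[d\ell]}.$$
Take invariants and use $U^G\cong k^{[n]}$.

**(5).** Take invariants in (3). The rings $D^G$ and $U^G$ are polynomial by (0).

**(1), s-projectivity.** Let $\pi:A\to B$ be a surjection in $\mathfrak{Ts}$, let $\varphi:\Gamma\to B$ be a morphism, and let $a\in A$ have trace $1$. Together, $\pi$ and $\varphi$ define a morphism
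$$\Phi:\ A\otimes\Gamma=A[y_1,\dots,y_d]\longrightarrow B,$$
where the $y_i$ are the invariant variables of $(**)$. Choose $b_i\in A$ with $\pi(b_i)=\Phi(y_i)$. Since $\Phi(y_i)$ is invariant, the invariant $\operatorname{tr}(ab_i)$ also maps to $\Phi(y_i)$. So the $A$-algebra map $A[y_1,\dots,y_d]\to A$ with $y_i\mapsto\operatorname{tr}(ab_i)$ is equivariant and lifts $\Phi$. Its restriction to $\Gamma$ lifts $\varphi$.

**(1), generation.** Let $A\in\mathfrak{Ts}$. Setting the invariant variables to zero gives a morphism $\Gamma\to A\otimes\Gamma\cong A^{[d]}\to A$. Choose a $G$-stable subspace $V\subseteq A$ of finite dimension $m$ that generates $A$. By (F), $\operatorname{Sym}(V)$ is triangular. Also $d\geq1$, because the trace vanishes on $k$. Hence there are equivariant surjections
$$\Gamma^{\otimes(m+1)}\cong\Gamma^{[dm]}\twoheadrightarrow\Gamma^{[m]}\cong\Gamma\otimes\operatorname{Sym}(V)\twoheadrightarrow A.$$
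This proves the theorem. ∎

## 5. The other structure theorems

For completeness, we derive Theorems 0.2, 0.3, 0.8 and 0.10 of [1], again without using [2]. The results of [1] on essential dimension are a separate topic and are not treated here.

**Corollary 1** ([1, Theorem 0.8]). *If $P\in\mathfrak{Ts}$ is s-projective, then $P$ and $P^G$ are retracts of polynomial rings over $k$.*

*Proof.* By (1) there is a surjection $U^{\otimes\ell}\to P$, and it splits equivariantly. So $P$ is a retract of $U^{\otimes\ell}$, and $P^G$ is a retract of $(U^{\otimes\ell})^G$. Apply (5). ∎

**Corollary 2** ([1, Theorem 0.10]). *For every $A\in\mathfrak{Ts}$ there is a morphism $\varphi:U\to A$ that induces an isomorphism $\mu:A^G\otimes_{U^G}U\to A$. Thus, writing $U=k[Y_1,\dots,Y_n]$ and $U^G=k[\sigma_1,\dots,\sigma_n]$,*
$$A\cong A^G[Y_1,\dots,Y_n]\big/\big(\sigma_1-\varphi(\sigma_1),\dots,\sigma_n-\varphi(\sigma_n)\big).$$

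*Proof.* Section 4 gives a surjection $U^{[m]}\to A$. Let $\varphi$ be its restriction to $U$. The $m$ variables map into $A^G$, so $\mu$ is onto.

Let $a\in U$ have trace $1$. An invariant element $x=\sum_j b_j\otimes u_j$ satisfies
$$x=\operatorname{tr}\big((1\otimes a)x\big)=\sum_j b_j\otimes\operatorname{tr}(au_j)\in A^G\otimes1.$$
Since $\mu$ is injective on $A^G\otimes 1$, its kernel contains no nonzero invariant. By (F), applied to the span of an orbit, the kernel is zero. ∎

In the last statement $k$ is algebraically closed, and varieties may be reducible.

**Corollary 3** ([1, Theorems 0.2 and 0.3]). *Put $\mathbf A=\operatorname{Spec}D\cong\mathbb A^N$ and $\mathbf B=\operatorname{Spec}U\cong\mathbb A^n$.*

*(a) $G$ acts freely on both, with $\mathbf A/G\cong\mathbb A^N$ and $\mathbf B/G\cong\mathbb A^n$. Moreover $\mathbf A\cong\mathbf B\times\mathbb A^{N-n}$, with trivial action on the second factor.*

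*(b) Every affine variety $X$ is the quotient of an affine variety $Z$ by a free $G$-action. Every such $Z$ is isomorphic to $X\times_{\mathbf B/G}\mathbf B$ and has an equivariant closed embedding in some $\mathbf B^\ell$.*

*Proof.* We first check that $G$ acts freely on an affine variety $Z$ exactly when $k[Z]\in\mathfrak{Ts}$. At a point with nontrivial stabilizer every trace vanishes, because the order of the stabilizer is divisible by $p$. Conversely, suppose the action is free. For each point $z$, a function equal to $1$ at $z$ and to $0$ on the rest of its orbit has trace with value $1$ at $z$. By integrality, every maximal ideal of $k[Z]^G$ comes from a point of $Z$. So the ideal $\operatorname{tr}(k[Z])$ is all of $k[Z]^G$.

Now (a) restates (0). In (b), the variety $Z=X\times G$ gives existence, Corollary 2 gives the fibre product, and a surjection $U^{\otimes\ell}\to k[Z]$ gives the embedding. ∎
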